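\documentclass[11pt, a4paper]{amsart}

\usepackage{amssymb, amsmath, amsthm, enumerate, hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Rates of decay in the zero-two law]{Rates of decay in the zero-two law for random walks on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a lazy, symmetric, finitely supported random walk on an infinite group, the total variation distance $D(n)$ between the distributions at times $n$ and $n+1$ lies between constant multiples of $n^{-1}$ and $n^{-1/2}$. This paper determines which rates occur, apart from those in a window of width $\sqrt{\log n}$ at the lower end. Up to constants and a linear change of time, the only constraint is that $\sqrt n\,D(n)$ be non-increasing. In particular, every exponent between $1/2$ and $1$ is attained. It is also shown that $D(n)=O(n^{-1})$ implies the Liouville property, that the Liouville property implies $D(n)=o(n^{-1/2})$, and that neither implication can be reversed.
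\end{abstract}

\maketitle

\section{Introduction}

The zero-two law of Ornstein and Sucheston \cite{OS}, a forerunner of the Katznelson-Tzafriri theorem \cite{KT}, implies that the distributions of a random walk on a group at consecutive times are either always mutually singular or asymptotically indistinguishable. For walks which may stay put, a rate follows from the work of Foguel and Weiss \cite{FW}. Given a probability measure $\mu$ on a discrete group, write $\mu^n$ for its $n$-th convolution power and let
$$D_\mu(n):=\|\mu^n-\mu^{n+1}\|_1,$$
which is the norm of $T^n(I-T)$ for the associated convolution operator $T$ on $\ell^1$.

\begin{thm}\label{FW}
Let $\mu$ be a probability measure on a discrete group such that $\mu(e)>0$. Then $D_\mu(n)=O(n^{-1/2})$ as $n\to\infty$.
\end{thm}

Improvements of this bound are known as time regularity estimates, and the strongest of them, $\|T^n(I-T)\|=O(n^{-1})$, as analyticity or the Ritt property. On $\ell^p$ with $1<p<\infty$ the Ritt property holds for centred walks on arbitrary finitely generated groups \cite{Du2}. The case $p=1$ is much less well understood. Here the Ritt property holds for symmetric finitely supported aperiodic walks on groups of polynomial growth (see \cite{Al}, \cite{Bl} and \cite{Du1}), and it has been studied for measures of infinite support on $\ZZ$ in \cite{Cu} and \cite{Du3}. On free groups, by contrast, Theorem~\ref{FW} is sharp. This leaves the problem of deciding which rates are possible for symmetric finitely supported walks, and whether the rate detects the Poisson boundary. The corresponding inverse problem for speed and entropy has been studied extensively (see \cite{AV}, \cite{Br} and \cite{BZ}), and bounds for the spatial analogue $\|\delta_g*\mu^n-\mu^n\|_1$ may be found in \cite{Go}. For $D_\mu$ the problem does not seem to have been formulated or treated in print in this generality.

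There are three further sections. Section~\ref{sec:general} contains the results which hold for all groups. It shows that the Liouville property lies between the conditions $D_\mu(n)=O(n^{-1})$ and $D_\mu(n)=o(n^{-1/2})$ (Theorem~\ref{thm:liouville}), and that $\sqrt n\,D_\mu(n)$ is always non-increasing up to a constant factor (Theorem~\ref{thm:constraints}). Section~\ref{sec:realise} shows that, for rates no faster than $\sqrt{\log n}/n$, there is no other constraint (Theorem~\ref{thm:realise} and Corollary~\ref{cor:class}). Section~\ref{sec:non} constructs a walk which is not Liouville but for which $D_\mu(n)=o(n^{-1/2})$, and even $D_\mu(n)\le n^{-1}\log n$ infinitely often (Theorem~\ref{thm:non}). Rates strictly between $n^{-1}$ and $\sqrt{\log n}/n$ are not classified here.

The following conventions are used. Convolution is denoted by juxtaposition, $1$ stands for $\delta_e$, and $\|\cdot\|$ is the $\ell^1$-norm of a measure or of the coefficient sequence of a polynomial. For a finite group $M$, $u_M$ is the uniform measure and $\ell_0^2(M)$ is the space of functions with sum zero. A probability measure $\mu$ on $G$ is \textsl{admissible} if it is symmetric, its support is finite and generates $G$, and $\mu(e)>0$. It is \textsl{Liouville} if all bounded $\mu$-harmonic functions are constant, in which case $G$ is amenable. Let $H_n$ be the entropy of $\mu^n$, and let $(X_n)$ be the random walk. By \cite{De} and \cite{KV}, the limit $h:=\lim H_n/n=\inf H_n/n$ exists, $-n^{-1}\log\mu^n(X_n)\to h$ almost surely, and
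\begin{equation}\label{criteria}
\mu\text{ is Liouville}\iff h=0\iff\|\delta_g\mu^n-\mu^n\|\to0\text{ for all }g\in G.
\end{equation}
The subscript in $D_\mu$ will usually be dropped. Note that $D$ is non-increasing and that $\|\mu^n-\mu^{n+w}\|\le wD(n)$. The letters $c$ and $C$ denote positive constants which may change from line to line.

\section{General results}\label{sec:general}

The basic tool for upper bounds is the following lemma, which converts an overlap between the distributions at different times into a decay estimate. The iteration in its proof is the one familiar from the zero-two law.

\begin{lem}\label{lem:overlap}
Let $\mu$ be a probability measure on a discrete group, let $\nu$ be a positive measure of mass $\eps>0$, and let $j\geq 1$ and $1\le w\le N$ be integers. There is an absolute constant $C$ for which the following hold.
\begin{enumerate}[\upshape(a)]
\item If $\mu^{N-w}\ge\nu$ and $\mu^N\ge\nu$, then $\|\mu^{jN}(1-\mu^w)\|\le C(\eps j)^{-1/2}$.
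\item If $w\ge2$ and $\mu^i\ge\nu$ for $N-w<i\le N$, then
$$D(jN)\le\frac{C}{w\sqrt{\eps j}}+2\e^{-\eps j}.$$
\end{enumerate}
\end{lem}

\begin{proof}[\textsc{Proof}]
Let $\phi(z):=\frac12(1+z^w)$ and $\psi(z):=1-z^w$ in case (a), and let $\phi(z):=\frac1w(1+z+\dots+z^{w-1})$ and $\psi(z):=1-z$ in case (b). In both cases $\mu^N=\nu\phi(\mu)+\nu'$ for a positive measure $\nu'$ of mass $1-\eps$. If $\mu^{jN}=\sum_i\nu_{j,i}\phi(\mu)^i$, then
$$\mu^{(j+1)N}=\sum_i\nu_{j,i}\,\mu^N\phi(\mu)^i=\sum_i\nu_{j,i}\big(\nu\phi(\mu)+\nu'\big)\phi(\mu)^i.$$
By induction such a representation exists with $\nu_{j,i}\ge0$ of mass $\PP(Y=i)$, where $Y$ is binomial with parameters $j$ and $\eps$. Hence $\|\mu^{jN}\psi(\mu)\|\le\EE\|\phi^Y\psi\|$.

The non-zero coefficients of $\phi^i$ form a unimodal sequence, so $\|\phi^i\psi\|$ is twice the largest of them. By the standard concentration bound for sums of independent uniform variables, this is at most $C(i+1)^{-1/2}$ in case (a), and at most $Cw^{-1}(i+1)^{-1/2}$ in case (b) when $i\ge1$. Since $\EE(Y+1)^{-1}\le(\eps j)^{-1}$ and $\PP(Y=0)\le\e^{-\eps j}$, the result follows.
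\end{proof}

Theorem~\ref{FW} is the case $N=w=1$ and $\nu=\mu(e)\delta_e$ of part (a). The next result relates $D$ to the Poisson boundary. Its first part is a discrete-time version of the thermodynamic uncertainty relation for state observables \cite{KS}, and the comparison with entropy increments used in the proof goes back to \cite{EKa} and \cite{BDKY}.

\begin{thm}\label{thm:liouville}
Let $\mu$ be an admissible measure.
\begin{enumerate}[\upshape(a)]
\item For all $n\ge1$, $D(n-1)\le 2\sqrt{H_n}/(\mu(e)n)$. In particular, if $\mu$ is Liouville then $D(n)=o(n^{-1/2})$ as $n\to\infty$.
\item If $\mu$ is not Liouville, then $nD(n)\to\infty$ as $n\to\infty$.
\end{enumerate}
\end{thm}

\begin{proof}[\textsc{Proof}]
Let $P(x,y):=\mu(x^{-1}y)$ and, given $j\ge0$, let $p:=\mu^j$. Define
$$\varphi(x,y):=\frac{p(x)-p(y)}{p(x)+p(y)}\quad(x\ne y),\qquad\varphi(x,x):=-\frac1{\mu(e)}\sum_{y\ne x}P(x,y)\varphi(x,y),$$
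where $0/0:=0$, and let $\zeta_j:=\varphi(X_j,X_{j+1})$. Then $(\zeta_j)$ is a martingale difference sequence. Since $P$ is symmetric,
$$\begin{aligned}\EE[\zeta_j;X_{j+1}=y]&=\sum_{x\ne y}P(x,y)\big(p(x)\varphi(x,y)-p(y)\varphi(y,x)\big)\\&=\sum_{x}P(x,y)\big(p(x)-p(y)\big)=\mu^{j+1}(y)-\mu^j(y).\end{aligned}$$
By the Markov property, $\EE[\zeta_j;X_n=y]=\mu^n(y)-\mu^{n-1}(y)$ for every $j<n$. Summing over $j$ and $y$ gives
\begin{equation}\label{mart}
nD(n-1)\le\EE\Big|\sum_{j<n}\zeta_j\Big|\le\Big(\sum_{j<n}\EE\zeta_j^2\Big)^{1/2}.
\end{equation}
Write $\varrho(p,q):=\|\sqrt p-\sqrt q\|_2^2$. Applying Cauchy's inequality to $\varphi(x,x)$ and then symmetrising,
$$\EE\zeta_j^2\le\frac1{2\mu(e)}\sum_{x\ne y}P(x,y)\frac{(p(x)-p(y))^2}{p(x)+p(y)}\le\frac1{\mu(e)}\sum_g\mu(g)\varrho(p,p\delta_g).$$
The increment $H_{j+1}-H_j$ is the $\mu$-average over $g$ of the relative entropy of $p\delta_g$ with respect to $\mu^{j+1}$, so it is at least $\sum_g\mu(g)\varrho(p\delta_g,\mu^{j+1})$. In particular, it is at least $\mu(e)\varrho(p,\mu^{j+1})$. The triangle inequality now gives $\EE\zeta_j^2\le4\mu(e)^{-2}(H_{j+1}-H_j)$, and (a) follows from \eqref{mart} and \eqref{criteria}.

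Suppose now that $h>0$. Fix $\eps>0$, and let $n':=\lceil(1+3\eps)n\rceil$ and $E_n:=\{x:\mu^n(x)\ge\e^{-(1+\eps)hn}\}$. Then $\mu^n(E_n)\to1$ and $|E_n|\le\e^{(1+\eps)hn}$. All but $o(1)$ of the mass of $\mu^{n'}$ is carried by atoms of size at most $\e^{-(1+2\eps)hn}$, so $\mu^{n'}(E_n)\to0$. Thus $\liminf nD(n)\ge2/(3\eps)$, which proves (b).
\end{proof}

The final result of this section gives the constraints which every rate must satisfy. The lower bound uses harmonic cocycles in the manner of \cite{LP}.

\begin{thm}\label{thm:constraints}
Let $\mu$ be an admissible measure on an infinite group $G$. Then there exist constants $c,C>0$ such that, whenever $1\le m\le n$,
$$D(n)\ge\frac cn\qquad\text{and}\qquad\sqrt n\,D(n)\le C\sqrt m\,D(m).$$
\end{thm}

\begin{proof}[\textsc{Proof}]
For the first inequality it may be assumed, by Theorem~\ref{thm:liouville}(b), that $G$ is amenable. By the theorem of Mok and Korevaar-Schoen (see \cite{Oz}), there then exist a unitary representation $\pi$ and a non-zero map $b$ from $G$ to the underlying Hilbert space such that $b(xy)=b(x)+\pi(x)b(y)$ and $\sum_g\mu(g)b(g)=0$. Thus $b(X_n)$ is a martingale with bounded increments and, after scaling, $\EE\|b(X_n)\|^2=n$ and $\EE\|b(X_n)\|^4\le Cn^2$. The Paley-Zygmund inequality provides $c_0>0$ such that $\PP(\|b(X_{Kn})\|^2>Kn/2)\ge c_0$ for all $K,n\ge1$, whereas $\PP(\|b(X_n)\|^2>Kn/2)\le2/K$. Taking $K\ge4/c_0$ gives $KnD(n)\ge c_0$.

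The second inequality follows from Theorem~\ref{FW} if $D(m)>1$. Otherwise let $w:=\lfloor1/D(m)\rfloor$, so that $\frac12\le wD(m)\le1$ and, by the first part, $w\le Cm$. The minimum of $\mu^m$ and $\mu^{m+w}$ has mass at least $\frac12$. Hence Lemma~\ref{lem:overlap}(a) with $N=m+w$ gives $\|\mu^{jm}(1-\mu^w)\|\le Cj^{-1/2}$ for all $j\ge1$. Now
$$w(1-z)=(1-z^w)+(1-z)^2Q(z)$$
for a polynomial $Q$ with $\|Q\|\le w^2/2$, and therefore
$$wD(jm)\le Cj^{-1/2}+\tfrac12w^2D(m)D\big((j-1)m\big)$$
for $j\ge2$. Thus $D(jm)\le Cj^{-1/2}D(m)+\frac12D((j-1)m)$, and by induction $D(jm)\le Cj^{-1/2}D(m)$ with a larger constant. Since $D$ is non-increasing, the proof is complete.
\end{proof}

\section{Optimality: walks with a prescribed rate}\label{sec:realise}

The examples in this section and the next share a common form. Let $A$ be the cyclic group of order $20$, written multiplicatively. Let $\Lambda:=(\ZZ/2\ZZ)\wr\ZZ$ be the lamplighter group, with elements $(\eta,z)$ and shift $\tau$. In each case there will be a group $W=K\rtimes\Lambda$ and a copy of $A$ in $K$ which commutes with the lamp at the origin. Writing $U\cong A\times\ZZ/2\ZZ$ for the subgroup these generate, let
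\begin{equation}\label{sws}
\mu:=u_U\,\rho\,u_U,\qquad\rho:=\tfrac12\delta_e+\tfrac14(\delta_\tau+\delta_{\tau^{-1}}).
\end{equation}
This is an admissible measure on $G:=\langle U,\tau\rangle$. From now on it will be convenient to realise $\mu^n$, for $n\ge1$, as the law of
$$X_n=(\Phi_n,\eta_n,Z_n):=\xi_0\,\tau^{Z_1-Z_0}\,\xi_1\cdots\tau^{Z_n-Z_{n-1}}\,\xi_n.$$
Here $(Z_t)$ is the lazy simple random walk on $\ZZ$ started at $0$, and the $\xi_t$ are uniform in $U$ and independent of one another and of $(Z_t)$. The components of $\xi_t$ in $A$ and $\ZZ/2\ZZ$ will be called the \textsl{letter} $a_t$ and the \textsl{bit} at time $t$.

Two lemmas are needed. The first collects some facts about $(Z_t)$.

\begin{lem}\label{lem:base}
There exists $c>0$ such that the following hold for all sufficiently large integers $r$.
\begin{enumerate}[\upshape(a)]
\item From any starting point in $[-r,r]$, with probability at least $c$, the next $r^2$ steps stay in $[-6r,6r]$, visit every site of $[-2r,2r]$ at least $cr$ times and end in $[-r,r]$.
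\item The laws of $(\min_{t\le i}Z_t,\max_{t\le i}Z_t,Z_i)$ for $2r^2\le i\le3r^2$ all dominate a single measure of mass $c$ supported in $[-r,r]^3$.
\end{enumerate}
\end{lem}

\begin{proof}[\textsc{Proof}]
After diffusive scaling, the walk and its field of local times converge jointly and uniformly to Brownian motion and its local times \cite{Bo}. The latter are continuous, and positive in the interior of the range. So for some $c>0$, with probability at least $c$, the walk stays within $5r$ of its starting point, visits each site within $3r$ of it at least $cr$ times, and ends between $0$ and $r$ to the right of it. Together with its mirror image, this gives (a).

Let $R:=\lfloor r/2\rfloor$. With probability at least $c$, the first $r^2$ steps stay in $[-r,r]$, visit both $R$ and $-R$, and end in $[-R/2,R/2]$. With $\theta:=\pi/(4R)$, the walk killed on leaving $(-R,R)$ has transition probabilities
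$$q_i(x,z)=\frac1R\sum_{l=1}^{2R-1}\cos^{2i}(l\theta)\sin\big(2l\theta(x+R)\big)\sin\big(2l\theta(z+R)\big).$$
Since $\cos(l\theta)\le\e^{-(l^2-1)\theta^2/2}\cos\theta$, the first term dominates when $|x|,|z|\le R/2$ and $r^2\le i\le2r^2$, and in this range $q_i(x,z)\ge c/R$. Such a continuation changes neither the minimum nor the maximum, so (b) follows.
\end{proof}

The second lemma provides the lamp groups. It rests on the theorem of Salehi Golsefidy and Varj\'u \cite[Theorem~1]{SGV}: if a finitely generated subgroup of $\mathrm{GL}_d(\ZZ)$ has Zariski closure with perfect identity component, then the Cayley graphs of its reductions modulo primes, with respect to any fixed finite symmetric generating set, form a family of expanders.

\begin{lem}\label{lem:quot}
Let $\Delta$ be a finitely generated group, endowed with a word metric, which has a non-abelian free subgroup of finite index. Let $\Gamma$ be a subgroup of finite index generated by a finite set $\Sigma$. Then there exist $c,C>0$ such that, for every $g\ge1$, there is a homomorphism $\pi$ of $\Delta$ onto a group of order at most $\e^{Cg}$ which is injective on the ball of radius $g$ and satisfies
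$$\max_{\sigma\in\Sigma}\|\delta_{\pi(\sigma)}f-f\|_2\ge c\|f\|_2,\qquad f\in\ell_0^2(\pi(\Gamma)).$$
\end{lem}

\begin{proof}[\textsc{Proof}]
Embed a free normal subgroup of finite index in $\mathrm{SL}_2(\ZZ)$ and induce, to obtain a faithful representation $\Delta\to\mathrm{GL}_d(\ZZ)$. The identity component of the Zariski closure of $\Gamma$ lies in a product of copies of $\mathrm{SL}_2$ and maps onto each factor. Its radical is therefore trivial, so it is perfect. The matrix entries of elements of the ball of radius $g$ are at most $\e^{Cg}$ in modulus. Let $\pi$ be reduction modulo a prime between $2\e^{Cg}$ and $8\e^{Cg}$. The required inequality is the spectral form of expansion.
\end{proof}

The groups in the next theorem are variants of the diagonal products of \cite{Br} and \cite{BZ}, from which they take two ideas: placing the two kinds of switch a distance $k_s$ apart, and using expanders as lamp groups. The factor with index $s$ acts as a clock which ticks once in about $k_s^2$ steps and becomes unreadable at a prescribed time $T_s$. The rate is then governed by the fastest clock which can still be read.

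\begin{thm}\label{thm:realise}
Let $(d_n)$ be a positive sequence such that $\sqrt n\,d_n$ is non-increasing and tends to zero, and such that $\inf_{n\ge2}nd_n/\sqrt{\log n}>0$. Then there exist an admissible Liouville measure $\mu$ on an infinite group and constants $c,C>0$ such that
$$c\,d_n\le D_\mu(n)\le C\,d_{\lfloor cn\rfloor}$$
for all sufficiently large $n$.
\end{thm}

\begin{proof}[\textsc{Proof}]
The sequence $\kappa(n):=(\sqrt n\,d_n)^{-1}$ increases to infinity. After multiplying $(d_n)$ by a constant, it may be assumed that
\begin{equation}\label{kappa}
\kappa(n)^2\le\frac{\delta n}{\log(n+1)},\qquad n\ge1,
\end{equation}
where $\delta\in(0,1)$ is a small absolute constant to be fixed later. All other constants in the proof are absolute and do not depend on $\delta$. For $s\ge1$, let
$$k_s:=2^s,\qquad T_s:=\min\{n:\kappa(n)\ge2k_s\},\qquad g_s:=\lceil T_s/k_s^2\rceil.$$

\smallskip\noindent\textsl{The group.} Let $A'=\{a':a\in A\}$ be a second copy of $A$, and let $\ZZ/2\ZZ$ act on $A*A'$ by interchanging the factors. The kernel $F$ of the map $A*A'\to A$ which identifies the two factors is generated by the elements $c_a:=a\,a'^{-1}$, since $bc_ab^{-1}=c_{ba}c_b^{-1}$ for $a,b\in A$. Apply Lemma~\ref{lem:quot} to $\Delta=(A*A')\rtimes\ZZ/2\ZZ$ and $\Sigma=\{c_a:a\in A\}$. This gives homomorphisms $\pi_s$ which are injective on reduced words of at most $g_s$ syllables. Let $N_s:=\pi_s(A*A')$ and $F_s:=\pi_s(F)$. By \eqref{kappa},
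\begin{equation}\label{size}
\log\big(k_s|F_s|\big)\le CT_s/k_s^2.
\end{equation}
Since $\Sigma$ contains the identity, the law of $\pi_s(c_a)$ for uniform $a$ acts on $\ell_0^2(F_s)$ with norm at most $\e^{-c}$. The same is true of its adjoint, which is the law of $\pi_s(a'a^{-1})$.

Let $K:=\prod_{s\ge1}N_s^{\ZZ/2k_s\ZZ}$. Let $\tau$ act on $K$ by shifting each factor, and let $\eta$ act on the coordinate $(s,x)$ by
$$\beta_{s,x}(\eta):=\sum_{y\equiv x+k_s\ (\mathrm{mod}\ 2k_s)}\eta(y)\in\ZZ/2\ZZ.$$
Embed $A$ diagonally in the coordinates $(s,0)$, and define $\mu$ by \eqref{sws}. The coordinate $(s,x)$ of $\Phi_n$ is then the image under $\pi_s$ of the ordered product of the letters at the times $t\le n$ with $Z_t\equiv x\pmod{2k_s}$. Each letter is taken in $A$ or in $A'$ according to its \textsl{type} $\beta_{s,x}(\eta_t)$.

The finite groups $M_s:=F_s^{\ZZ/2k_s\ZZ}$ are normal in $W$. Let $\mu_s$ be the image of $\mu$ in $W_s:=W/(M_1\times\dots\times M_{s-1})$. Let $\alpha_n(y)$ be the product in $A$ of the letters at the times $t\le n$ with $Z_t=y$. Modulo $M_s$, the coordinates of level $s$ of $\Phi_n$ are functions of $\alpha_n$. If the range of the path up to time $n$ has diameter less than $k_s$, then all types at levels $s$ and above vanish, and hence
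\begin{equation}\label{local}
\text{the image of $X_n$ in $W_s$ is a function of $(\alpha_n,\eta_n,Z_n)$.}
\end{equation}
The triple in \eqref{local} has entropy $O(\sqrt n)$, and $\mu$ and $\mu_s$ have the same asymptotic entropy $h$. Choosing $s$ with $k_s>n$ gives $h\le Cn^{-1/2}$ for every $n$, so $\mu$ is Liouville.

Given the path, the pairs $(\alpha_n(y),\eta_n(y))$ for $y$ in the range are independent and uniform in $U$. So by \eqref{local} and Lemma~\ref{lem:base}(b) with $r=k_s/4$, the measures $\mu_s^i$ for $2r^2\le i\le3r^2$ dominate a common measure of mass $c$ when $s$ is large. Lemma~\ref{lem:overlap}(b) gives
\begin{equation}\label{top}
D_{\mu_s}(n)\le\frac C{k_s\sqrt n}+C\e^{-cn/k_s^2}
\end{equation}
for all large $s$ and all $n\ge k_s^2$.

\smallskip\noindent\textsl{Round trips.} Fix $s$ and $x$, and write $k:=k_s$. Let $\sigma_0$ be the first visit of the path to the class $x$ modulo $2k$. Let $\sigma_1,\sigma_2,\dots$ be the subsequent alternating hitting times of the classes $x+k$ and $x$. The differences $\sigma_{i+1}-\sigma_i$ are independent copies of the exit time from $(-k,k)$. They have mean $2k^2$ and, like $\sigma_0$, exponential tails on the scale $k^2$. During each round trip $[\sigma_{2i},\sigma_{2i+2}]$ the type $\beta_{s,x}$ is refreshed to an independent uniform value.

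\smallskip\noindent\textsl{The lower bound.} Take $x=0$, and let $J_n$ be the number of round trips completed by time $n$. The word defining the coordinate $(s,0)$ of $\Phi_n$ is a product of $J_n+1$ independent elements. The first is uniform in $A$, and each of the others is uniform in a uniformly chosen factor. These elements are independent of the path. The syllable length of such a product is a Markov chain which, away from $0$, moves up with probability $19/40$ and down with probability $1/40$. After $J$ steps it differs from $vJ$, where $v:=9/20$, by $O(\sqrt J)$ in $L^2$. Moreover, $J_n=n/(4k^2)+O(\sqrt n/k)$ in probability, uniformly for $n\ge k^2$. Hence there is a constant $C_0$ such that, for $n\ge k^2$, the length of the word lies in
$$I_n:=\Big[\frac{vn}{4k^2}-\frac{C_0\sqrt n}k,\frac{vn}{4k^2}+\frac{C_0\sqrt n}k\Big]$$
with probability at least $3/4$.

Given a large $n$, choose $s$ so that $k_s\le\kappa(n)<2k_s$. Then $n/k^2$ is large by \eqref{kappa}, and $n/k^2\le g_s$ since $n<T_s$. For $w:=\lceil10C_0v^{-1}k\sqrt n\rceil$ the intervals $I_n$ and $I_{n+w}$ are disjoint and lie below $g_s$. The corresponding sets of words therefore have disjoint images under $\pi_s$. Thus $\|\mu^n-\mu^{n+w}\|\ge1$, and $D(n)\ge1/w\ge cd_n$.

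\smallskip\noindent\textsl{The upper bound.} The main step is to show that, for all $s,n\ge1$,
\begin{equation}\label{saturate}
\|\mu_s^n-\mu_s^nu_{M_s}\|\le Ck_s|F_s|^{1/2}\e^{-cn/k_s^2}.
\end{equation}
With $k=k_s$ and $x$ as above, let $t$ be the last visit to the class $x$ before $\sigma_{2i+1}$, and let $t':=\sigma_{2i+2}$. Call the pair $(t,t')$ \textsl{useful} if $Z_t=Z_{t'}$ and the types at level $s$ at the times $t$ and $t'$ differ. This happens with probability $1/4$, independently for different $i$, and the pairs with $i$ even are disjoint. So outside an event of probability at most $Ck\e^{-cn/k^2}$, it is possible to select $\ell:=\lfloor cn/k^2\rfloor$ disjoint useful pairs in $[0,n]$ for each of the $2k$ classes $x$. The selection depends only on the path and the bits.

Condition on the path, the bits, the letters outside the selected pairs and the product $a_ta_{t'}$ within each selected pair. The letters $a_t$ remain independent and uniform. The function $\alpha_n$ is now determined, and hence so are the coordinates of levels below $s$ in $W_s$. Strictly between the times $t$ and $t'$ of a pair, the distance of the path from $Z_t$ is positive and less than $2k_s\le k_{s+1}$. The two letters are therefore adjacent at all levels $s$ and above, and they have the same type at all levels above $s$. So the coordinates of levels above $s$ are determined too.

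The coordinates of level $s$ are conditionally independent. Each has the form $h_0\gamma_1h_1\cdots\gamma_\ell h_\ell$, where the $h_i\in N_s$ are fixed and the $\gamma_i$ are independent, each distributed as $\pi_s(aa'^{-1})$ or $\pi_s(a'a^{-1})$ for uniform $a$. Since $F_s$ is normal, the law of this product is within $|F_s|^{1/2}\e^{-c\ell}$ of the uniform measure on a coset of $F_s$. Summing over the $2k$ coordinates proves \eqref{saturate}.

By \eqref{size}, there is an integer $C_1$ such that the right-hand side of \eqref{saturate} is at most $C\e^{-cn/k_s^2}$ whenever $n\ge C_1T_s$. Given a large $n$, let $S$ be the least index such that $n<C_1T_S$. Then $k_S\le\kappa(T_{S-1})\le\kappa(n)$. So by \eqref{kappa} it is possible to fix $\delta$ in such a way that $\e^{-cn/k_s^2}\le n^{-2}$ for all $s\le S$, both here and in \eqref{top}. Let $u:=u_{M_1}\cdots u_{M_{S-1}}$. Telescoping gives
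$$\begin{aligned}D(n)&\le\|\mu^nu(1-\mu)\|+2\|\mu^n-\mu^nu\|\\&\le D_{\mu_S}(n)+2\sum_{s<S}\|\mu_s^n-\mu_s^nu_{M_s}\|\le\frac C{k_S\sqrt n}+\frac{C\log n}{n^2}.\end{aligned}$$
Finally, $m:=\lfloor n/C_1\rfloor$ is less than $T_S$, so $\kappa(m)<2k_S$. The right-hand side is therefore at most $Cd_m$, as required.
\end{proof}

Call two non-increasing sequences $d$ and $d'$ \textsl{equivalent} if there is an integer $C$ such that $d_{Cn}\le Cd_n'$ and $d'_{Cn}\le Cd_n$ for all $n\ge1$.

\begin{cor}\label{cor:class}
Let $d$ be a non-increasing positive sequence such that $\inf_{n\ge2}nd_n/\sqrt{\log n}>0$. Then $d$ is equivalent to $D_\mu$ for some admissible measure $\mu$ on an infinite group if and only if it is equivalent to a sequence $d'$ for which $\sqrt n\,d_n'$ is non-increasing. Moreover, there is such a measure with $D_\mu(n)$ comparable to $n^{-\gamma}$ if and only if $1/2\le\gamma\le1$.
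\end{cor}

\begin{proof}[\textsc{Proof}]
By Theorem~\ref{thm:constraints}, $D_\mu(n)$ is comparable to $n^{-1/2}\min_{m\le n}\sqrt m\,D_\mu(m)$ and is at least $c/n$. This gives necessity in both statements. Conversely, Theorem~\ref{thm:realise} applies if $\sqrt n\,d_n'\to0$. Otherwise $d_n'$ is comparable to $n^{-1/2}$. This is the rate for the lazy simple random walk on a non-abelian free group, by Theorem~\ref{FW} and the central limit theorem for the word length. The rate $n^{-1}$ occurs on $\ZZ$.
\end{proof}

\begin{rem}
Let $T$ be a power-bounded operator whose spectrum meets the unit circle only at $1$, and let $\alpha\ge1$. By \cite[Theorems~2.4 and~2.11]{Se}, the estimate $\|T^n(I-T)\|=O(n^{-1/\alpha})$ implies $\|(\e^{\ii\theta}-T)^{-1}\|=O(|\theta|^{-\alpha})$ as $\theta\to0$, and the latter in turn implies $\|T^n(I-T)\|=O((n^{-1}\log n)^{1/\alpha})$. Corollary~\ref{cor:class} therefore shows that the possible exponents of resolvent growth on $\ell^1$, for admissible measures on infinite groups, are precisely the numbers in $[1,2]$.
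\end{rem}

\section{Optimality: walks which are not Liouville}\label{sec:non}

Theorem~\ref{thm:realise} shows that Liouville walks need not have the Ritt property. It remains to decide whether the condition $D(n)=o(n^{-1/2})$ characterises the Liouville property. The example below shows that it does not. In it, a single lamp records information at a constant rate. On rare occasions, however, the walker stays in an interval for so long that all the lamps near it become uniform, and the time it then spends there leaves no trace.

Let $B:=\bigoplus_{s\ge1}\ZZ/2\ZZ$, and let $B_s$ be the subgroup supported on the first $s$ coordinates, with $B_0$ trivial. Integers $1=k_1<k_2<\dots$ and finite groups $A=N_0\subset N_1\subset\dots$ are defined recursively as follows. Suppose that $B_{s-1}$ acts on $N_{s-1}$, and that the subgroups $\beta(A)$ with $\beta\in B_{s-1}$ generate $N_{s-1}$. Let $\Gamma_s:=N_{s-1}*N_{s-1}'$ be the free product of two copies of $N_{s-1}$. Let $B_{s-1}$ act on both factors and let the $s$-th generator of $B$ interchange them. Apply Lemma~\ref{lem:quot} with
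$$\Delta=\Gamma_s\rtimes B_s,\qquad\Sigma=\bigcup_{\beta\in B_s}\beta(A),\qquad g=g_s:=8(s+3)k_{s+1}.$$
This gives a finite quotient $N_s$ of $\Gamma_s$, carrying an action of $B_s$, into which the reduced words of at most $g_s$ syllables inject. Identify $N_{s-1}$ with the image of the first factor.

The integer $k_{s+1}$ will be taken sufficiently large at several points below. Constants $c_s$ and $C_s$ may depend on $N_0,\dots,N_{s-1}$ and $k_1,\dots,k_s$, but not on $k_{s+1}$ or on later choices. In particular,
\begin{equation}\label{order}
k_{s+1}\le|N_s|\le\e^{C_sk_{s+1}}.
\end{equation}

The group $B$ acts on $N_\infty:=\bigcup_sN_s$. Let $K:=\bigoplus_\ZZ N_\infty$. Let $\tau$ act on $K$ by the shift, and let $\eta$ act on the coordinate $x$ by the element $(\eta(x+k_s))_{s\ge1}$ of $B$. Place $A$ at the coordinate $0$ and define $\mu$ by \eqref{sws}. The group $G$ is amenable, since $K$ is locally finite.

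Fix a site $x$ and index the successive visits to it by $i\ge0$. Write $a_i$ for the letter at the $i$-th visit and $\beta_i\in B$ for its \textsl{type}, namely the element by which the current configuration $\eta$ acts on the coordinate $x$. After $j$ visits this coordinate is
$$Y_j:=\beta_0(a_0)\beta_1(a_1)\cdots\beta_{j-1}(a_{j-1}).$$
The types depend only on the path and the bits. An excursion from $x$ reaches $x+k_s$ with probability $1/(4k_s)$, and if it does then the first $s$ coordinates of the type are refreshed to independent uniform values.

\begin{lem}\label{lem:mix}
Let $s\ge1$, and write $\bar\beta_i$ for the projection of $\beta_i$ onto $B_s$. There exists $c_s>0$ such that, for all $i\ge0$ and $\ell\ge1/c_s$, and conditionally on the past up to the $i$-th visit, the convolution
$$u_{\bar\beta_i(A)}u_{\bar\beta_{i+1}(A)}\cdots u_{\bar\beta_{i+\ell-1}(A)}$$
has norm at most $\e^{-c_s\ell}$ on $\ell_0^2(N_s)$ with probability at least $1-\e^{-c_s\ell}$. On this event, any product of probability measures on $N_s$ having this convolution as a factor differs from $u_{N_s}$ by at most $\e^{-c_s\ell}$ at every point.
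\end{lem}

\begin{proof}[\textsc{Proof}]
Given the past, $\bar\beta_{i+1}$ takes each value with probability at least $2^{-s-2}/k_s$. So each block of $2^s$ later visits runs through the whole of $B_s$ with conditional probability at least $c_s$. By Chernoff's bound there are at least $c_s\ell$ disjoint blocks of this kind, except with probability $\e^{-c_s\ell}$.

The convolution over such a block is a product of $2^s$ orthogonal projections. If it maps a unit vector $f\in\ell_0^2(N_s)$ to a vector of squared norm $1-\eps$, then each projection moves the current vector by at most $\sqrt\eps$. Hence $f$ is within $2^s\sqrt\eps$ of a $\beta(A)$-invariant vector for every $\beta\in B_s$, and Lemma~\ref{lem:quot} forces $\eps\ge c_s$. This proves the first assertion. The second follows on applying the product to $\delta_e-u_{N_s}$.
\end{proof}

The Liouville property will be excluded by recovering an early increment from the final position through a hierarchy of scales. A similar mechanism is used for measures of infinite support in \cite{FHTV} and \cite{EK}.

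\begin{thm}\label{thm:non}
There exists an admissible measure $\mu$ on an amenable group which is not Liouville, but for which $D_\mu(n)=o(n^{-1/2})$ as $n\to\infty$ and
\begin{equation}\label{fast}
D_\mu(n)\le\frac{\log n}n
\end{equation}
for infinitely many $n$.
\end{thm}

\begin{proof}[\textsc{Proof}]
Let $\mu$ be the measure constructed above.

\smallskip\noindent\textsl{Failure of the Liouville property.} Define $f_s:N_s\to N_{s-1}$ as follows. If $y$ is the image of a reduced word of at most $g_s$ syllables whose first syllable lies in the first factor $N_{s-1}$, let $f_s(y)$ be that syllable. Otherwise let $f_s(y):=e$. Since $f_s$ is the identity on $N_{s-1}$, the compositions $f_1\circ\dots\circ f_s$ define a map $f:N_\infty\to A$.

Take $x=0$, so that $\beta_0=0$, and let $T_s:=\min\{i:\beta_i\notin B_s\}$ for $s\ge0$. Then $Y_j\in N_s$ for $j\le T_s$. Each excursion changes the coordinate $s+1$ of the type with probability $1/(8k_{s+1})$, so $\PP(T_s>g_s)\le\e^{-s-3}$.

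For $s\ge1$, divide the indices $i<T_s$ into maximal runs on which the $s$-th coordinate of $\beta_i$ is constant. The products $v_1,v_2,\dots$ over these runs lie alternately in $N_{s-1}$ and $N_{s-1}'$, and $v_1=Y_{T_{s-1}}$. Let $\theta_s$ be the least upper bound for the conditional probability, given the past at the start of a run, that the product over the run takes a prescribed value. Clearly $\theta_1\le1/20$. Let $\ell:=\lfloor\sqrt{k_{s+1}}\rfloor$. A run at level $s+1$ has fewer than $\ell$ terms with conditional probability at most $\ell/(4k_{s+1})$. So by Lemma~\ref{lem:mix} and \eqref{order},
$$\theta_{s+1}\le\frac\ell{4k_{s+1}}+2\e^{-c_s\ell}+\frac1{k_{s+1}}\le2^{-s-4}$$
provided $k_{s+1}$ is sufficiently large.

In the Bass-Serre tree of $\Gamma_s$, consider the sequence of adjacent vertices
$$N_{s-1},\quad v_1N_{s-1}',\quad v_1v_2N_{s-1},\quad\dots,$$
one for each run. At any vertex other than the first, exactly one value of the next product leads back towards the first vertex. By comparison with a biased walk on the integers, the sequence returns to its first vertex with probability at most $\theta_s/(1-\theta_s)\le2\theta_s$. Suppose that it does not return. For $T_{s-1}\le j\le T_s$, the lift of $Y_j$ to $\Gamma_s$ is then $v_1$ followed by a reduced word which is either empty or begins in $N_{s-1}'$. If moreover $T_s\le g_s$, it follows that
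\begin{equation}\label{decode}
f_s(Y_j)=Y_{\min\{j,T_{s-1}\}},\qquad j\le T_s.
\end{equation}
Since $\sum_{s\ge1}(\e^{-s-3}+2\theta_s)<\frac12$, with probability at least $\frac12$ the identity \eqref{decode} holds for all $s\ge1$. On this event $f(Y_j)=V$ for all $j\ge T_0$, where $V:=Y_{T_0}$ is uniform in $A$. Hence
\begin{equation}\label{predict}
\liminf_{n\to\infty}\PP\big(f(\Phi_n(0))=V\big)\ge\tfrac12.
\end{equation}

Given the past up to time $m$, the law of $X_n$ for $n\ge m+2$ is $\delta_{X_m}\rho\mu^{n-m-1}$. If $\mu$ were Liouville, then by \eqref{criteria} and Theorem~\ref{FW} its distance from $\mu^n$ would tend to zero as $n\to\infty$. Since $V$ is almost surely determined at a finite time, the probability in \eqref{predict} would tend to $1/20$. Thus $\mu$ is not Liouville.

\smallskip\noindent\textsl{The rate of decay.} Fix $s\ge1$ and let $r:=\lfloor k_{s+1}/20\rfloor$. If the path stays in $[-6r,6r]$, then the types at all sites of this interval lie in $B_s$, and all coordinates of $\Phi$ lie in $N_s$. Let $M\subset K$ be the finite group of $N_s$-valued configurations supported in $[-r,r]$.

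Let $c$ be the constant of Lemma~\ref{lem:base}. By \eqref{order}, there is an integer $J\le C_s$ such that $\ell:=\lceil cJr\rceil$ satisfies $|N_s|\e^{-c_s\ell}\le\e^{-r}$, where $c_s$ is as in Lemma~\ref{lem:mix}. Consider the event $E$ on which
\begin{enumerate}[(i)]
\item the first $Jr^2$ steps stay in $[-6r,6r]$, visit each site of $[-2r,2r]$ at least $\ell$ times and end in $[-r,r]$, and
\item the conclusion of Lemma~\ref{lem:mix} holds for the first $\ell$ visits to each site of $[-2r,2r]$.
\end{enumerate}
This event depends only on the path and the bits up to time $Jr^2$. By Lemmas~\ref{lem:base}(a) and~\ref{lem:mix}, $\PP(E)\ge c^J-5r\e^{-r}\ge c^J/2$ if $k_{s+1}$ is sufficiently large.

Given the path and the bits, the coordinates of $\Phi_{Jr^2}$ are independent. On $E$, the law of each coordinate in $[-2r,2r]$ dominates $(1-\e^{-r})u_{N_s}$, so their joint law dominates half the uniform measure. Let $\nu_1$ be half the law of $X_{Jr^2}$ restricted to $E$, with these coordinates replaced by independent uniform elements of $N_s$. Then $\mu^{Jr^2}\ge\nu_1$ and $\|\nu_1\|\ge c^J/4$. On the support of $\nu_1$, right multiplication by an element of $M$ changes only coordinates in $[-2r,2r]$, and it multiplies them by elements of $N_s$. Hence $\nu_1u_M=\nu_1$.

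Next, if the path stays in $[-r,r]$ up to time $i$, then $\Phi_i\in M$ and so $u_M\delta_{X_i}$ depends only on $(\eta_i,Z_i)$. The conditional law of this pair given the path depends only on the range and the endpoint. By Lemma~\ref{lem:base}(b), there is a positive measure $\nu_2$ of mass $c$ such that $u_M\mu^i\ge\nu_2$ for $2r^2\le i\le3r^2$. Thus
$$\mu^i\ge\nu_1\nu_2,\qquad(J+2)r^2\le i\le(J+3)r^2,$$
and the mass $\eps$ of $\nu_1\nu_2$ is bounded below independently of $k_{s+1}$.

Apply Lemma~\ref{lem:overlap}(b) with $N=(J+3)r^2$, $w=r^2$ and $j=\lceil3\eps^{-1}\log r\rceil$. The integer $n_s:=jN$ satisfies $r\le n_s\le C_sr^2\log r$, and
$$n_sD(n_s)\le C_sr^2\log r\left(\frac1{r^2\sqrt{\log r}}+\frac1{r^3}\right)\le C_s\sqrt{\log n_s}.$$
So \eqref{fast} holds for $n=n_s$ once $k_{s+1}$ is sufficiently large. Finally, $\sqrt{n_s}\,D(n_s)\to0$ as $s\to\infty$, and hence $\sqrt n\,D(n)\to0$ as $n\to\infty$ by Theorem~\ref{thm:constraints}.
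\end{proof}

\begin{rem}
The same proof allows $\log n$ in \eqref{fast} to be replaced by any function which grows faster than $\sqrt{\log n}$. By Theorem~\ref{thm:liouville}(b), it cannot be replaced by a constant. Two questions remain open. The first is which rates occur strictly between $n^{-1}$ and $\sqrt{\log n}/n$; the obstruction in Theorem~\ref{thm:realise} is that $k$ lamps need about $\log k$ round trips to become jointly uniform. The second is whether a walk which is not Liouville can satisfy $D(n)=O(n^{-\gamma})$ for some $\gamma>1/2$.
\end{rem}

\end{document}
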